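\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\DeclareMathOperator{\COP}{COP}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\PSD}{PSD}
\DeclareMathOperator{\NN}{NN}
\DeclareMathOperator{\DNN}{DNN}
\DeclareMathOperator{\SPN}{SPN}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

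\title[Volumes of the copositive and CP cones]{Sharp volume asymptotics for the copositive and completely positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric $n\times n$ matrix is copositive if its quadratic form is nonnegative on $\RR^n_{\ge0}$, and completely positive if it is a sum of matrices $xx^T$ with $x\in\RR^n_{\ge0}$. Klep, \v Strekelj and Zalar stated that the ratio of the volume radii of natural sections of these two cones stays bounded away from zero. We show that it tends to zero: for large $n$ it lies between $1.26/\sqrt n$ and $1.66/\sqrt n$. We find the exact asymptotics of the volume radius for five of the six cones they consider, and the exact order for the copositive cone. No other hyperplane restores their statement, since the supremum of the ratio over all hyperplanes has order $n^{-1/4}$. We also find the order of the ratio in the unit balls of the Frobenius norm and of the max norm.
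\end{abstract}

\maketitle

\section{Introduction}

Many hard quadratic and combinatorial problems become linear programs over the cone of completely positive matrices, or over its dual, the cone of copositive matrices \cite{Bur09,SMB21}. In practice these cones are replaced by tractable ones, and volume is one way to measure what the replacement loses. This paper determines how the volumes of the cones compare in high dimension.

\subsection{Notation}
Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, and put $N=\dim\Sym_n=n(n+1)/2$. We use the pairing $\ip AB=\tr(AB)$ and the volume $\Vol$ given by $dA=\prod_{i\le j}dA_{ij}$. The all-ones vector is $\one$, and $J=\one\one^T$. The Euclidean norm of a vector is $|x|$. The operator, Frobenius and trace norms are $\|\cdot\|_\op$, $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$, while $\|\cdot\|_{\max}$ and $\|\cdot\|_1$ are the maximum and the sum of the absolute values of the entries. \textbf{Invariant} means invariant under simultaneous permutations of rows and columns.

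Throughout, $n$ is large and $c,C>0$ are absolute constants that may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

\subsection{Basic definitions}
\begin{definition}
We consider the following cones in $\Sym_n$, omitting $n$ from the notation:
\begin{enumerate}
\item $\COP$, the \textbf{copositive} matrices, for which $x^TAx\ge0$ whenever $x\in\RR^n_{\ge0}$;
\item $\PSD$, the \textbf{positive semidefinite} matrices;
\item $\NN$, the entrywise \textbf{nonnegative} matrices;
\item $\SPN=\PSD+\NN$ and $\DNN=\PSD\cap\NN$;
\item $\CP$, the \textbf{completely positive} matrices, that is, sums of $xx^T$ with $x\in\RR^n_{\ge0}$.
\end{enumerate}
\end{definition}
We have $\CP\subseteq\DNN\subseteq\PSD\cup\NN\subseteq\SPN\subseteq\COP$, and $\CP$ and $\COP$ are dual to each other.

\subsection{Main results}
The \textbf{volume radius} of a convex body in a Euclidean space is the radius of a ball of the same volume. Following Klep, \v Strekelj and Zalar \cite{KSZ}, identify $A\in\Sym_n$ with the even quartic $q_A(x)=\sum_{i,j}A_{ij}x_i^2x_j^2$, and use the $L^2$ inner product of the uniform probability measure on the unit sphere. The quartics of mean one form the hyperplane
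\[
\mathcal L=\{A\colon\ip A{Y_0}=n(n+2)\},\qquad Y_0=2I+J .
\]
Let $v(K)$ be the volume radius of $K\cap\mathcal L$. The main result of \cite{KSZ}, Theorem 1.4, states that $v(K)\asymp1/n$ for all six cones and that $v(\CP)/v(\COP)\ge1/2304$. This is not correct. The following theorem replaces it.

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{align}
v(\CP)\sim v(\DNN)\sim v(\NN)&\sim 2\sqrt{e/\pi}\cdot n^{-1},\label{small}\\
v(\PSD)\sim v(\SPN)&\sim\sqrt2\,e^{-1/4}\cdot n^{-1/2},\label{large}
\end{align}
and for all large $n$,
\begin{equation}\label{cop}
1.018\le \frac{v(\COP)}{v(\PSD)}\le1.336 .
\end{equation}
In particular, for all large $n$,
\[
\frac{1.26}{\sqrt n}\le\frac{v(\CP)}{v(\COP)}\le\frac{1.66}{\sqrt n}
\qquad\text{and}\qquad
0.748\le\frac{v(\SPN)}{v(\COP)}\le0.983 .
\]
\end{theorem}

So a uniformly random point of $\COP\cap\mathcal L$ is completely positive with probability $\exp(-\frac14n^2\log n+O(n^2))$. The cones $\SPN$ and $\COP$ correspond to the even quartics that are sums of squares and to those that are nonnegative \cite{Par00}. Hence, for large $n$, the last bound improves the constant $1/2304$ of \cite[Theorem 1.7]{KSZ} to $0.748$, and shows that it cannot be improved to $1-o(1)$.

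The ratio depends on the hyperplane, so one may hope that another choice keeps it bounded below. The hyperplanes that cut a compact base from $\COP$ are the sets $\{A\colon\ip AY=1\}$ with $Y\in\operatorname{int}\CP$. Let $\rho(Y)$ be the volume radius of the section of $\CP$ by this hyperplane, divided by that of the section of $\COP$. It does not depend on the inner product.

\begin{theorem}\label{hyper}
We have
\[
\sup_{Y\in\operatorname{int}\CP}\rho(Y)\asymp n^{-1/4}
\qquad\text{and}\qquad
\sup_{Y\in\operatorname{int}\CP,\ Y\text{ invariant}}\rho(Y)\asymp\frac{\log n}{\sqrt n}.
\]
\end{theorem}

Finally, let $B_{\max}$ and $B_F$ be the unit balls of $\|\cdot\|_{\max}$ and $\|\cdot\|_F$.

\begin{theorem}\label{balls}
We have
\[
\Big(\frac{\Vol(\CP\cap B_{\max})}{\Vol(\COP\cap B_{\max})}\Big)^{1/N}\asymp\frac1{\sqrt n}
\qquad\text{and}\qquad
\Big(\frac{\Vol(\CP\cap B_F)}{\Vol(\COP\cap B_F)}\Big)^{1/N}\asymp\frac{\sqrt{\log n}}{n^{1/4}} .
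\]
\end{theorem}

\begin{remark}
Two open problems are posed in \cite[Remark 1.5]{KSZ}. The first asks whether the ratio in $B_{\max}$ stays bounded below, and Theorem \ref{balls} answers it negatively. The second asks for the precise constants, and Theorem \ref{main} gives them for every cone except $\COP$. We do not determine the limit of the ratio in \eqref{cop}, nor do we prove that it exists.
\end{remark}

\subsection{Known results}
The equalities $\CP=\DNN$ and $\SPN=\COP$ hold exactly when $n\le4$; see \cite{SMB21}. Blekherman \cite{Ble06} compared nonnegative forms with sums of squares by means of volume radii, and \cite{KSZ} adapts his method to even quartics. \v Strekelj and Zalar \cite[Theorem 3.1]{SZ} later stated the lower bound $1/(8\sqrt2)$ for the ratio in $B_F$, which Theorem \ref{balls} disproves. The volume of $\PSD$ that we use is classical; see \cite{Mui82}, and \cite{ZS03} for the trace-one section.

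\begin{remark}[The earlier proofs]
We refer to the arXiv versions. The closed formulas in Lemma \ref{exact} below already give $v(\PSD)/v(\NN)\sim e^{-3/4}\sqrt{\pi n/2}$, which contradicts \cite[Theorem 1.4]{KSZ}. The lower bounds on volume radii in \cite{KSZ} are not affected. The upper bound rests on \cite[Lemma 3.5]{KSZ}, which locates a Santal\'o point by using the maps $f\mapsto\operatorname{pr}(f\circ O)$, where $O$ is orthogonal and $\operatorname{pr}$ is the projection onto even quartics. These maps need not be invertible: a rotation by $\pi/4$ sends $x_1^4-x_2^4$ to $0$. So they need not fix the Santal\'o point.

In \cite{SZ}, Claim 2 in the proof of Theorem 3.1 uses a finite list of extreme points of $\NN\cap B_F$. However, every nonnegative matrix of norm one is an extreme point of this set.
\end{remark}

\subsection{Idea of the proofs}
The diagonal accounts for only $n$ of the $N$ dimensions, so it can be made large at almost no cost in volume. On $\mathcal L$ it can be of order $n$. This allows off-diagonal entries of order $\sqrt n$ in $\PSD$, whereas in $\NN$ their average is $O(1)$. A large diagonal also makes a typical nonnegative matrix completely positive, through a weighted fractional clique decomposition (compare \cite{BKLMO}).

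We bound $\COP$ from above by Gaussian rounding, as in Krivine \cite{Kri79} and Nesterov \cite{Nes98}. We bound it from below by Gordon's comparison inequality; Montanari and Richard \cite{MR16} used Gaussian comparison similarly for quadratic forms on the orthant. For an arbitrary hyperplane we construct large sets of copositive matrices, fit them to the hyperplane by matrix scaling \cite{MO68}, and apply the Blaschke--Santal\'o inequality to these symmetric sets.

\subsection{Reader's guide}
Section \ref{prelim} reduces volume radii to integrals and collects the tools. Section \ref{six} proves Theorem \ref{main}. Section \ref{other} proves Theorems \ref{hyper} and \ref{balls}, and is independent of Section \ref{six}.

\section{Preliminaries}\label{prelim}

\subsection{From sections to integrals}
For a cone $K$ and $Y$ in the interior of its dual, put $K(Y,t)=\{A\in K\colon\ip AY\le t\}$ and
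\begin{equation}\label{laplace}
\varphi_K(Y):=\int_Ke^{-\ip AY}\,dA=N!\,t^{-N}\Vol K(Y,t).
\end{equation}
Since $K(Y,1)$ is a pyramid over the section, $\rho(Y)^{N-1}=\varphi_{\CP}(Y)/\varphi_{\COP}(Y)$. All our bounds on $N$-th roots lie between $n^{-C}$ and $n^C$. Exchanging the exponents $1/N$ and $1/(N-1)$ therefore changes them only by a factor $1+o(1)$.

\begin{lemma}\label{exact}
The following hold.
\begin{enumerate}
\item $\varphi_{\NN}(Y_0)=3^{-n}2^{-n(n-1)/2}$.
\item $\varphi_{\PSD}(Y)=\gamma_n(\det Y)^{-(n+1)/2}$, where $\gamma_n^{1/N}\sim e^{-3/4}\sqrt{\pi n/2}$. In particular,
\[
\varphi_{\PSD}(Y_0)^{1/N}\sim\tfrac12e^{-3/4}\sqrt{\pi n/2},\qquad \big(\Vol\PSD(I,t)\big)^{1/N}\asymp tn^{-3/2}.
\]
\item For each of the six cones, $v(K)\sim\frac4n\sqrt{e/\pi}\;\varphi_K(Y_0)^{1/(N-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\ip A{Y_0}=3\sum_iA_{ii}+2\sum_{i<j}A_{ij}$. Part (2) is the multivariate gamma integral \cite[Section 2.1]{Mui82}, with $\gamma_n=\pi^{n(n-1)/4}\prod_{k=2}^{n+1}\Gamma(k/2)$. By Stirling's formula, the logarithm of the product is $\frac{n^2}4(\log\frac n2-\frac32)+O(n\log n)$. Also $\det Y_0=2^{n-1}(n+2)$.

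For (3), let $g$ be a standard Gaussian vector. The squared $L^2$ norm of $q_A$ equals $\EE q_A(g)^2/(n(n+2)(n+4)(n+6))$. Expanding in Hermite polynomials gives
\[
\EE q_A(g)^2=24\sum_iA_{ii}^2+16\sum_{i<j}A_{ij}^2+2\sum_i\Big(6A_{ii}+2\sum_{j\ne i}A_{ij}\Big)^2+\ip A{Y_0}^2 .
\]
The last two terms form a positive semidefinite form of rank at most $n+1$ and trace $O(n^2)$. So the whole form has determinant $16^Ne^{O(n\log n)}$, and the $L^2$ volume is $\Delta\cdot\Vol$ with $\Delta^{1/N}\sim4n^{-2}$.

The hyperplane $\mathcal L$ has $L^2$ distance one from the origin. By \eqref{laplace}, the section has volume $N\Delta\,(n(n+2))^N\varphi_K(Y_0)/N!$. Now divide by the volume $\omega_{N-1}$ of the unit ball and use $\omega_d^{1/d}\sim\sqrt{2\pi e/d}$.
\end{proof}

\subsection{Classical inequalities}
Let $\cB\subset\Sym_n$ be a convex body with $\cB=-\cB$, and let $\cB^\circ$ be its polar. The Blaschke--Santal\'o and Bourgain--Milman inequalities give
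\begin{equation}\label{santalo}
(c/N)^N\le\Vol\cB\cdot\Vol\cB^\circ\le(C/N)^N .
\end{equation}
The Rogers--Shephard inequality gives $\Vol(\cK-\cK)\le4^N\Vol\cK$ for every convex body $\cK$. The Sudakov--Fernique inequality says that centered Gaussian processes with $\EE(X_x-X_y)^2\le\EE(X'_x-X'_y)^2$ for all $x,y$ satisfy $\EE\sup X\le\EE\sup X'$. See \cite{AGM15} for all of these.

We also need Gordon's inequality \cite[Lemma 3.1]{Gor88}. Let $G\in\RR^{m\times n}$, $h\in\RR^m$, $g\in\RR^n$ and $\gamma\in\RR$ have independent standard Gaussian entries. For a compact set $T$ of unit vectors and a continuous function $\theta$ on $T$,
\begin{equation}\label{gordon}
\PP\big(|Gy|+\gamma\ge\theta(y)\ \forall y\in T\big)\ge\PP\big(|h|-g\cdot y\ge\theta(y)\ \forall y\in T\big).
\end{equation}

\subsection{Averaging and covering}
Let $\bar A$ be the average of $A$ over all simultaneous permutations of rows and columns.

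\begin{lemma}\label{average}
Suppose that an invariant convex body $\cK$ is covered by $m$ balls of radius $r$ in an invariant norm. Then $\Vol\{A\in\cK\colon\|A-\bar A\|\le2r\}\ge m^{-1}\Vol\cK$.
\end{lemma}

\begin{proof}
The function $f(X)=\Vol\{A\in\cK\colon\|A-X\|\le r\}$ is invariant, and it is log-concave by the Brunn--Minkowski inequality. Hence $f(\bar X)\ge f(X)$, and some $X$ has $f(X)\ge m^{-1}\Vol\cK$. If $\|A-\bar X\|\le r$, then $\|\bar A-\bar X\|\le r$, so $\|A-\bar A\|\le2r$.
\end{proof}

Call a sequence of sets $\mathcal E\subset\Sym_n$ \textbf{negligible} if $\mathcal E$ can be covered by $e^{o(N)}$ operator-norm balls of radius $o(n)$. The Minkowski sum of two negligible sets is negligible.

\begin{lemma}\label{nets}
The following hold.
\begin{enumerate}
\item The sets $\{\|A\|_{\tr}\le Cn^{1.9}\}$, $\{\|A\|_1\le N\}$ and $\{A\text{ diagonal}\colon\|A\|_{\max}\le Cn^2\}$ are negligible.
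\item The set $\{\|A\|_{\tr}\le4N\}$ is covered by $e^{o(N)}$ max-norm balls of radius $2n^{3/4}$.
\item If $\mathcal E$ is negligible and $t>0$ is fixed, then
\[
\Vol\big(\PSD(2I,tN)+\mathcal E\big)\le t^Ne^{o(N)}\Vol\PSD(Y_0,N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use two counts.
\begin{itemize}
\item[(a)] The matrices of rank at most $n^{0.96}$ and operator norm at most $n^3$ have a $1$-net of size $e^{o(N)}$ in the operator norm. To get it, round the eigenvalues and eigenvectors to multiples of $n^{-10}$.
\item[(b)] There are $e^{o(N)}$ integer matrices with at most $n^{1.9}$ nonzero entries, all bounded by $n^3$.
\end{itemize}

(1) A matrix in the first set has at most $Cn^{0.95}$ eigenvalues of modulus above $n^{0.95}$, so (a) applies. A matrix in the second set has at most $n^{3/2}$ entries of modulus above $\sqrt n$. Subtract their integer parts, rounding toward zero, and use (b). The remainder has Frobenius norm at most $n^{5/4}$, hence trace norm at most $n^{7/4}$, so it lies in the first set. The third set is handled by (b).

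(2) At most $4n^{0.9}$ eigenvalues have modulus above $n^{1.1}$, and (a) handles this part of $A$. The rest has squared Frobenius norm at most $4n^{3.1}$. So at most $4n^{1.6}$ of its entries have modulus above $n^{3/4}$, and (b) handles those.

(3) If $\|E\|_\op\le r=o(n)$, then $\PSD(2I,tN)+E+rI\subseteq\PSD(2I,tN+4rn)$. So $e^{o(N)}$ translates of $\PSD(2I,(t+o(1))N)$ cover the set in question. By Lemma \ref{exact}(2), replacing $2I$ by $Y_0$ changes the volume by a factor $e^{o(N)}$.
\end{proof}

\section{Volume radii of the six cones}\label{six}

The proof of Theorem \ref{main} uses four lemmas. The first compares $\CP$ with $\NN$.

\begin{lemma}\label{cliques}
We have $\varphi_{\CP}(Y_0)\ge e^{-o(N)}\varphi_{\NN}(Y_0)$.
\end{lemma}

\begin{proof}
Let $A$ have density proportional to $e^{-\ip A{Y_0}}$ on $\NN$, so that the ratio of the two integrals is $\PP(A\in\CP)$. The entries $A_{ij}$, $i\le j$, are independent exponential variables. The variables $\xi_{ij}=2A_{ij}$, $i<j$, have mean one, and $\PP(A_{ii}\ge t)=e^{-3t}$.

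Fix an integer $k\ge3$. For $S\subseteq[n]$ let $\xi(S)$ be the product of the $\xi_{ij}$ over the pairs in $S$, and let $\one_S$ be the indicator vector. Put
\[
X=\frac{1-1/k}2\binom{n-2}{k-2}^{-1}\sum_{|S|=k}\xi(S)\one_S\one_S^T\in\CP .
\]
Then $X_{ii}=\frac1{k-1}\sum_{j\ne i}X_{ij}$, and $X_{ij}=(1-1/k)A_{ij}w_{ij}$ for $i\ne j$. Here $w_{ij}$ is the average of $\xi(U\cup\{i,j\})/\xi_{ij}$ over the $(k-2)$-subsets $U$ of $[n]\setminus\{i,j\}$.

Each term of this average has mean one and moments bounded in terms of $k$. It is independent of all the terms whose sets are disjoint from $U$. In the expansion of $\EE(w_{ij}-1)^6$, a tuple $(U_1,\dots,U_6)$ therefore contributes only if each set meets another one. In that case the union has at most $6(k-2)-3$ elements. Thus $\EE(w_{ij}-1)^6=O_k(n^{-3})$. By a union bound and the law of large numbers, with probability tending to one,
\begin{equation}\label{good}
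|w_{ij}-1|\le1/k\quad\text{for all }i\ne j,\qquad\sum_{i\ne j}A_{ij}\le n^2 .
\end{equation}

On this event, $0\le A_{ij}-X_{ij}\le\frac2kA_{ij}$ for $i\ne j$, and $X_{ii}\le\frac2k\sum_{j\ne i}A_{ij}$. Suppose also that $A_{ii}\ge\frac4k\sum_{j\ne i}A_{ij}$ for all $i$. Then $A-X$ is nonnegative and diagonally dominant. It is thus a nonnegative combination of the matrices $\one_S\one_S^T$ with $|S|\le2$, and so $A\in\CP$. Given off-diagonal entries that satisfy \eqref{good}, the condition on the diagonal has probability at least $e^{-12n^2/k}$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

The second lemma gives the order of $v(\COP)$. Its proof uses Krivine's device of inverting the arcsine law.

\begin{lemma}\label{trace}
Every copositive matrix satisfies $\|A\|_{\tr}\le4\ip A{Y_0}$.
\end{lemma}

\begin{proof}
Let $\|B\|_\op\le1$ and let $B_0$ be the off-diagonal part of $B$, so that $\|B_0\|_\op\le2$. Apply the sine entrywise to define $\Sigma=I-\sin[\frac\pi8B_0]$. The operator norm is submultiplicative for the entrywise product, and $\sinh(\pi/4)<1$. So $\Sigma$ is positive definite with unit diagonal.

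Let $g\sim N(0,\Sigma)$ and $x_i=1+\operatorname{sign}g_i\ge0$. Then $\EE xx^T=J+\frac2\pi\arcsin[\Sigma]=J+I-\frac14B_0$. Copositivity gives $\ip A{B_0}\le4\ip A{I+J}$. Since $A_{ii}\ge0$, we get $\ip AB\le5\tr A+4\ip AJ\le4\ip A{Y_0}$. Take the supremum over $B$.
\end{proof}

The third lemma sharpens the constant by using a better rounding function.

\begin{lemma}\label{upper}
We have $\varphi_{\COP}(Y_0)\le1.3355^Ne^{o(N)}\varphi_{\PSD}(Y_0)$.
\end{lemma}

\begin{proof}
Let $\cK=\COP(Y_0,N)$. For $A\in\cK$ the numbers $2\tr A$ and $\ip AJ$ lie in $[0,N]$, so the off-diagonal entries of $\bar A$ have modulus at most one. By Lemmas \ref{trace}, \ref{nets}(2) and \ref{average}, the set
\[
\cK_0=\{A\in\cK\colon|A_{ij}|\le5n^{3/4}\text{ for all }i\ne j\}
\]
has volume at least $e^{-o(N)}\Vol\cK$. Fix $A\in\cK_0$ and put $\kappa=n^{0.1}$.

\medskip\noindent\textbf{Claim.} If $0\preceq\Sigma\preceq\kappa I$ and $\Sigma$ has unit diagonal, then $\ip A{I-\Sigma}\le1.3355\,N/2$.

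\medskip\noindent\textit{Proof of the Claim.}
Let $\psi(t)=(t+h)_+$ with $h=0.05$, and let $\psi_0,\psi_1,\dots$ be its coefficients in the orthonormal Hermite basis. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then
\begin{gather*}
\psi_0=h\Phi(h)+\phi(h)=0.42444\ldots,\qquad\psi_1=\Phi(h)=0.51993\ldots,\\
\nu:=\sum_{k\ge1}\psi_k^2=(1+h^2)\Phi(h)+h\phi(h)-\psi_0^2=0.36101\ldots.
\end{gather*}
In particular $\psi_0^2<\nu/2$ and $\nu/\psi_1^2<1.3355$.

Let $g\sim N(0,\Sigma)$ and $x_i=\psi(g_i)\ge0$. Since $\EE x_ix_j=\sum_k\psi_k^2\Sigma_{ij}^k$, we have
\[
\EE xx^T=\psi_0^2J+\nu I-\psi_1^2(I-\Sigma)+R,\qquad R_{ii}=0,\quad|R_{ij}|\le\Sigma_{ij}^2 .
\]
Thus $|\ip AR|\le5n^{3/4}\tr\Sigma^2\le5n^{3/4}\kappa n=o(N)$. Copositivity now gives
\[
\psi_1^2\ip A{I-\Sigma}\le\psi_0^2\ip AJ+\nu\tr A+o(N)\le\tfrac\nu2\ip A{Y_0}+o(N),
\]
which proves the Claim for large $n$.\hfill$\square$

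\medskip
The semidefinite program that minimizes $\ip A\Sigma$ over these $\Sigma$ has the strictly feasible point $I$. By duality, $A=Z+P-Q$ with $Z$ diagonal, $P,Q\succeq0$, and $\tr Z-\kappa\tr Q=\min\ip A\Sigma$. Hence
\[
\tr P+(\kappa-1)\tr Q=\tr A-\min\ip A\Sigma\le1.3355\,N/2 .
\]
It follows that $P\in\PSD(2I,1.3355N)$, that $\|Q\|_{\tr}\le Cn^{1.9}$, and that $\|Z\|_{\max}\le Cn^2$. By Lemma \ref{nets}(1), $Z-Q$ lies in a negligible set that does not depend on $A$. Lemma \ref{nets}(3) and \eqref{laplace} finish the proof.
\end{proof}

The fourth lemma shows that a fixed matrix can be subtracted from most positive semidefinite matrices without leaving $\COP$.

\begin{lemma}\label{lower}
For large $n$ we have $\varphi_{\COP}(Y_0)\ge e^{0.0179N}\varphi_{\PSD}(Y_0)$.
\end{lemma}

\begin{proof}
Let $G$ be an $(n+1)\times n$ standard Gaussian matrix. The Wishart matrix $P=\frac12Y_0^{-1/2}G^TGY_0^{-1/2}$ has density proportional to $e^{-\ip P{Y_0}}$ on $\PSD$ \cite[Theorem 3.2.1]{Mui82}. The positive part of a standard normal variable has mean $\mu=(2\pi)^{-1/2}$ and standard deviation $\sigma=(\frac12-\frac1{2\pi})^{1/2}$. Fix a small $\varepsilon>0$ and put $\alpha=1-\sigma-3\varepsilon$ and $\beta=\mu+2\varepsilon$.

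For $y\perp\one$ let $m(y)=\max_i(-y_i)\ge0$. Write $g=g_+-g_-$, and let $\tilde g$ be the projection of $g_+$ onto $\one^\perp$. Then $g\cdot y\le|\tilde g||y|+m(y)\,\one\cdot g_-$. By the law of large numbers, with probability tending to one,
\[
|h|-g\cdot y\ge(1-\sigma-2\varepsilon)\sqrt n-(\mu+\varepsilon)n\,m(y)\qquad\text{for all unit vectors }y\perp\one .
\]
Apply \eqref{gordon} and use homogeneity. With probability tending to one, we get $|G\one|\le2n$ and
\[
|Gy|\ge\alpha\sqrt n\,|y|-(\mu+\varepsilon)n\,m(y)\qquad\text{for all }y\perp\one .
\]

Assume that this event holds. Write $x\in\RR^n_{\ge0}$ as $y+m\one$ with $y\perp\one$. Then $m\ge m(y)$, and
\[
2\sqrt{x^TPx}=\Big|Gy+\sqrt{\tfrac2{n+2}}\;m\,G\one\Big|\ge\alpha\sqrt n\,|y|-\beta nm .
\]
For $0<t<1$ we have $(u+w)^2\le u^2/(1-t)+w^2/t$. Therefore $x^TPx\ge x^TBx$, where
\[
B=\frac{1-t}4\Big(\alpha^2(nI-J)-\frac{\beta^2}tJ\Big).
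\]
So $P-B\in\COP$ with probability tending to one. Translating by $B$ gives
\[
\varphi_{\COP}(Y_0)\ge\tfrac12e^{\ip B{Y_0}}\varphi_{\PSD}(Y_0).
\]
With $t=\beta/(\sqrt2\alpha)\in(0,1)$ we have $\ip B{Y_0}\sim(\alpha-\beta/\sqrt2)^2N$. As $\varepsilon\to0$, the coefficient tends to $(1-\sigma-\mu/\sqrt2)^2=0.01797\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exact} gives the asymptotics of $v(\NN)$ and $v(\PSD)$. Lemma \ref{cliques} and the inclusions $\CP\subseteq\DNN\subseteq\NN$ then give \eqref{small}. Next,
\[
\SPN(Y_0,N)\subseteq\PSD(2I,N)+\{\|A\|_1\le N\}.
\]
By Lemma \ref{nets}, $\varphi_{\SPN}(Y_0)\le e^{o(N)}\varphi_{\PSD}(Y_0)$, which gives \eqref{large}. Lemmas \ref{upper} and \ref{lower} give \eqref{cop}, because $e^{0.0179}>1.018$. The last assertions follow, since $\sqrt n\,v(\CP)/v(\PSD)\to e^{3/4}\sqrt{2/\pi}=1.6891\ldots$.
\end{proof}

\section{Other hyperplanes and unit balls}\label{other}

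For $a\in(0,1]^n$ define the symmetric convex body
\[
\cB_a=\{B\in\Sym_n\colon I+aa^T\pm B\in\COP\}.
\]
Its polar is the convex hull of $\pm\CP(I+aa^T,1)$. So \eqref{santalo} and the Rogers--Shephard inequality give
\begin{equation}\label{polar}
\big(\Vol\CP(I+aa^T,t)\cdot\Vol\cB_a\big)^{1/N}\asymp t/N .
\end{equation}
Put $L=\frac12\log n$. For $s,s'\ge0$ let
\[
\ell(s)=s+\tfrac12\log\big(1+2(L-s)_+\big),\qquad F(s,s')=\min\big\{s+s',\ \ell(\max\{s,s'\})\big\}.
\]
Both functions are nonnegative, nondecreasing and $1$-Lipschitz in each variable.

We need five lemmas. The first three concern the volume of $\cB_a$.

\begin{lemma}\label{body}
If $a_i=e^{-s_i}$, then $\Vol\cB_a\ge c^N\exp\big(-\sum_{i<j}F(s_i,s_j)\big)$.
\end{lemma}

\begin{proof}
Put $\lambda_i=(1+\log_+(na_i^2))^{1/2}$ and $\tilde a_i=a_i/\lambda_i=e^{-\ell(s_i)}$. Then
\[
\tau_{ij}:=e^{-F(s_i,s_j)}=\max\{a_ia_j,\ \min\{\tilde a_i,\tilde a_j\}\}.
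\]
Choose the entries of a random symmetric matrix $B$ independently, as follows. The diagonal entries are uniform on $[-1,1]$. For $i<j$, the entry $B_{ij}$ is uniform on $[-\tau_{ij},\tau_{ij}]$ if $\tau_{ij}=a_ia_j$, and is $N(0,\tau_{ij}^2)$ otherwise. The density of $B$ is at most $\prod_{i<j}\tau_{ij}^{-1}$. It therefore suffices to show that $\PP(B\in49\cB_a)\ge\frac12$.

The gauge of $\cB_a$ is $\sup_{x\in T}|x^TBx|$, where $T=\{x\in\RR^n_{\ge0}\colon|x|^2+(a\cdot x)^2\le1\}$. The uniform entries contribute at most one to it. Let $X_x$ be the contribution of the Gaussian entries to $x^TBx$. Writing $x_ix_j-y_iy_j=x_i(x_j-y_j)+y_j(x_i-y_i)$, we get for $x,y\in T$
\[
\EE(X_x-X_y)^2\le4\sum_{i<j}\min\{\tilde a_i,\tilde a_j\}^2(x_ix_j-y_iy_j)^2\le16\sum_i\tilde a_i^2(x_i-y_i)^2 .
\]
For a standard Gaussian vector $g$ and $x\in T$,
\[
\sum_i\tilde a_ig_ix_i\le2\,a\cdot x+\Big(\sum_i\tilde a_i^2(g_i-2\lambda_i)_+^2\Big)^{1/2}.
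\]
Each term in the last sum has mean at most $a_i^2e^{-2\lambda_i^2}\le1/n$. The Sudakov--Fernique inequality gives $\EE\sup_TX\le4(2+1)=12$. As $0\in T$, we get $\EE\sup_T|X|\le24$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{kernel}
If $s_i,t_i\ge0$ and $\frac1n\sum_ie^{s_i+t_i}\le\sqrt{2n}$, then
\[
\frac1{n^2}\sum_{i,j}\big(F(s_i,s_j)+F(t_i,t_j)\big)\le\tfrac32L+C .
\]
\end{lemma}

\begin{proof}
The numbers $r_i=(s_i+t_i-L)_+\le e^{s_i+t_i-L}$ have average at most $\sqrt2$. With $s_i'=\min\{s_i,L\}$ we have $s_i\le s_i'+r_i$ and $t_i\le L-s_i'+r_i$. Since $F$ is monotone and Lipschitz, we may assume that $s_i\in[0,L]$ and $t_i=L-s_i$.

Sample twice, independently and uniformly, from the list $s_1,\dots,s_n$, and call the ordered values $S\le S'$. Since $\frac12\log(1+2u)\le1+u/12$ for $u\ge0$,
\[
F(S,S')+F(L-S,L-S')\le L+2+(S'-S)+\min\Big\{S,\frac{L-S'}{12}\Big\}+\min\Big\{L-S',\frac S{12}\Big\}.
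\]
Let $\Theta(u)=\frac1n\#\{i\colon s_i\le u\}-\frac12$ and $\mathcal I=\int_0^L\Theta^2$. Then
\[
\EE(S'-S)=\int_0^L2\big(\tfrac14-\Theta^2\big)=\tfrac12L-2\mathcal I .
\]
Using $(p-q)^2\le3p^2+\frac32q^2$, we also get
\[
\EE\min\Big\{S,\frac{L-S'}{12}\Big\}=\int_0^{L/13}\big(\Theta(L-12u)-\Theta(u)\big)^2du\le\frac{\mathcal I}4+\frac32\int_0^{L/2}\Theta^2 .
\]
By symmetry, the other minimum has mean at most $\frac14\mathcal I+\frac32\int_{L/2}^L\Theta^2$. The two minima together contribute at most $2\mathcal I$, so the total is at most $\frac32L+2$.
\end{proof}

\begin{lemma}\label{flat}
For $a=n^{-1/4}\one$ we have $(\Vol\cB_a)^{1/N}\asymp n^{-1/4}(\log n)^{-1/2}$.
\end{lemma}

\begin{proof}
The lower bound is Lemma \ref{body}. For the upper bound, let $B\in\cB_a$, $k=\lfloor\sqrt n\rfloor$ and $m=\lfloor\frac15\log n\rfloor$. Polarization gives $|\one_S^TB\one_T|\le6k$ for $|S|,|T|\le k$. Fix $T$ with $|T|=k$, and let $u_j$ be the restriction of the $j$-th row of $B$ to $T$. For each $y\in\{\pm1\}^T$, the $k$ largest of the numbers $|u_j\cdot y|$ sum to at most $24k$. Hence
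\begin{equation}\label{top}
\sum_j(|u_j\cdot y|-24)_+\le24k .
\end{equation}

Choose $y$ uniformly at random, and split $T$ into $m$ groups of size at most $2k/m$. By the Paley--Zygmund inequality, a Rademacher sum is at least half the Euclidean norm of its coefficient vector with probability at least $3/32$. Applying this in each group gives
\[
\PP\big(u_j\cdot y\ge\tfrac12\sqrt{m/(2k)}\,\|u_j\|_1\big)\ge(3/32)^m\ge n^{-1/2}.
\]
Taking expectations in \eqref{top} yields $\sum_j\|u_j\|_1\le Cn\sqrt{k/m}$. Averaging over $T$, we obtain $\|B\|_1\le Cn^2/\sqrt{km}$. Finally, $\Vol\{\|B\|_1\le r\}\le(2r)^N/N!$.
\end{proof}

The remaining two lemmas produce hyperplanes with a large ratio. The first uses Stein's averaging argument \cite{Ste56}.

\begin{lemma}\label{pair}
Let $\cA,\cY\subset\CP$ be convex bodies with $\ip AY\le t$ for all $A\in\cA$ and $Y\in\cY$. Then some $Y\in\operatorname{int}\CP$ satisfies
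\[
\varphi_{\CP}(Y)/\varphi_{\COP}(Y)\ge(cN/t)^N\Vol\cA\cdot\Vol\cY .
\]
If $\cY$ is invariant, then $Y$ can be chosen invariant.
\end{lemma}

\begin{proof}
The function $Y\mapsto\Vol(\cY\cap(2Y-\cY))$ is supported in $\cY$ and has integral $2^{-N}(\Vol\cY)^2$. So at some $Y$ its value is at least $2^{-N}\Vol\cY$. The function is log-concave, so we may replace $Y$ by $\bar Y$ when $\cY$ is invariant.

The symmetric body $\cB=(\cY-Y)\cap(Y-\cY)$ has volume at least $2^{-N}\Vol\cY$, and $Y+\cB\subset\CP$. Hence $Y\in\operatorname{int}\CP$ and $\COP(Y,t)\subseteq t\cB^\circ$. Also $\cA\subseteq\CP(Y,t)$. Now apply \eqref{laplace} and \eqref{santalo}.
\end{proof}

For $T\subseteq[n]$, let $\cA_T$ be the convex body of all $A\in\CP$ such that
\[
A_{ii}\le5\quad\text{for all }i,\qquad A_{ij}\le5\,n^{-|\{i,j\}\cap T|/2}\quad\text{for all }i\ne j .
\]

\begin{lemma}\label{cholesky}
We have $\Vol\cA_T\ge n^{-\frac12\binom n2-\frac12\binom{|T|}2}$.
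\end{lemma}

\begin{proof}
Order the indices so that $T$ comes first. Consider lower triangular matrices $R$ with $R_{ii}\in[1,2]$. For $i>j$, let $R_{ij}\in[0,1/n]$ if $i,j\in T$, and $R_{ij}\in[0,n^{-1/2}]$ otherwise. The formula $(RR^T)_{ij}=R_{ij}R_{jj}+\sum_{k<j}R_{ik}R_{jk}$ for $i\ge j$ shows that $RR^T\in\cA_T$. The map $R\mapsto RR^T$ is injective, and its Jacobian is $2^n\prod_iR_{ii}^{n+1-i}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Each of the two balls is symmetric under sign changes of the entries. So $\NN$, and hence $\COP$, contains at least a fraction $2^{-N}$ of it. Since $(\Vol B_{\max})^{1/N}=2$ and $(\Vol B_F)^{1/N}\asymp1/n$, it remains to estimate the numerators.

We have $\frac15\cA_\emptyset\subseteq\CP\cap B_{\max}\subseteq\PSD(I,n)$. Lemmas \ref{cholesky} and \ref{exact}(2) give the first assertion.

For the second, let $a=n^{-1/4}\one$ and $\cK=\CP(I+aa^T,\sqrt n)$. By \eqref{polar} and Lemma \ref{flat}, $(\Vol\cK)^{1/N}\asymp n^{-5/4}\sqrt{\log n}$. Since $\|I\|_F=\|aa^T\|_F=\sqrt n$, we have $\CP\cap B_F\subseteq2\cK$. This gives the upper bound.

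Conversely, $\cK+\frac12B_F$ lies in the difference body of $\PSD(I,2\sqrt n)$. By Lemma \ref{exact}(2) and the Rogers--Shephard inequality, its volume is at most $(C/n)^N$. A maximal packing then shows that $C^N$ translates of $B_F$ cover $\cK$. For $A\in\cK$, the diagonal entries of $\bar A$ lie in $[0,n^{-1/2}]$ and the others lie in $[0,1/(n-1)]$, so $\|\bar A\|_F\le2$. Lemma \ref{average} gives $\Vol(\cK\cap4B_F)\ge c^N\Vol\cK$. Therefore
\begin{equation}\label{frob}
\big(\Vol(\CP\cap B_F)\big)^{1/N}\asymp n^{-5/4}\sqrt{\log n},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
We begin with the lower bounds. Partition $[n]$ into sets $S$ and $T$ whose sizes differ by at most one. By Lemma \ref{cholesky}, both $\cA_S$ and $\cA_T$ have volume at least $n^{-5N/8}$. For $A\in\cA_S$ and $Y\in\cA_T$ we have $A_{ij}Y_{ij}\le25/n$ whenever $i\ne j$, so $\ip AY\le50n$. Lemma \ref{pair} yields $Y$ with $\rho(Y)\ge cn\cdot n^{-5/4}=cn^{-1/4}$.

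For the invariant case, apply Lemma \ref{pair} with $\cA=\cY=\CP\cap B_F$ and $t=1$. By \eqref{frob}, it yields an invariant $Y$ with $\rho(Y)\ge cn^{-1/2}\log n$.

We turn to the upper bounds. Let $Y\in\operatorname{int}\CP$, and let $M\in\operatorname{int}\CP$ be the mean of the probability density proportional to $e^{-\ip AY}$ on $\CP$. Differentiating $\varphi_{\CP}(tY)=t^{-N}\varphi_{\CP}(Y)$ gives $\ip MY=N$.

Replacing $Y$ by $DYD$, with $D$ positive and diagonal, leaves $\rho(Y)$ unchanged and replaces $M$ by $D^{-1}MD^{-1}$. So we may assume that $M$ has unit diagonal. Put $Y'=I+Y/n$. Since all entries are nonnegative,
\[
\tr Y'\le\ip M{Y'}=n+N/n\le2n .
\]

\noindent\textbf{Claim 1.} There are $a,b\in(0,1]^n$ with $a^TMa=b^TY'b=n$ and $\frac1n\sum_i(a_ib_i)^{-1}\le\sqrt{2n}$.

\medskip\noindent\textit{Proof of Claim 1.}
Let $a$ maximize the strictly concave function $\sum_i\log a_i-\frac12a^TMa$ over the positive vectors. Then $a_i(Ma)_i=1$ for all $i$. This gives $a^TMa=n$, and it gives $a_i\le1$ because $M_{ii}\ge1$ and $M\in\NN$. By the Cauchy--Schwarz inequality, $M\succeq\frac1n(Ma)(Ma)^T$. Define $b$ from $Y'$ in the same way. Then
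\[
2n\ge\ip M{Y'}\ge n^{-2}(Ma\cdot Y'b)^2=\Big(\frac1n\sum_i\frac1{a_ib_i}\Big)^2 ,
\]
which proves Claim 1.\hfill$\square$

\medskip\noindent\textbf{Claim 2.} $\varphi_{\CP}(Y)/\varphi_{\COP}(Y)\le(C/n)^N/(\Vol\cB_a\cdot\Vol\cB_b)$.

\medskip\noindent\textit{Proof of Claim 2.}
We have $\ip M{I+aa^T}=2n$. By Markov's inequality, at least half of the integral $\varphi_{\CP}(Y)$ comes from $\CP(I+aa^T,4n)$. The integrand is at most one, so \eqref{polar} gives $\varphi_{\CP}(Y)\le(C/n)^N/\Vol\cB_a$.

On the other hand, $I+bb^T+\cB_b\subset\COP$ and $\ip{I+bb^T}Y\le n\ip{I+bb^T}{Y'}\le3n^2$. Jensen's inequality and the symmetry of $\cB_b$ give $\varphi_{\COP}(Y)\ge e^{-3n^2}\Vol\cB_b$. This proves Claim 2.\hfill$\square$

\medskip
Write $a_i=e^{-s_i}$ and $b_i=e^{-t_i}$. Claim 1 and Lemmas \ref{body} and \ref{kernel} give $\Vol\cB_a\cdot\Vol\cB_b\ge(cn^{-3/4})^N$. By Claim 2, $\rho(Y)\le Cn^{-1/4}$.

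If $Y$ is invariant, then so is $M$, and $D$ is scalar. By uniqueness of the maximizers, $a=e^{-s}\one$ and $b=e^{-t}\one$ for some $s,t\ge0$, and Claim 1 gives $s+t\le L+1$. Thus $F(s,s)+F(t,t)\le L+1+\log(1+2L)$. Lemma \ref{body} gives $\Vol\cB_a\cdot\Vol\cB_b\ge(c/(\sqrt n\log n))^N$, and Claim 2 gives $\rho(Y)\le Cn^{-1/2}\log n$.
\end{proof}

\end{document}
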